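\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}

\title[Trilogarithms of modular units]{On trilogarithms of modular units and the cohomology of $\GL_3(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunault introduced polylogarithmic complexes of modular units on $Y_1(N)$ in order to evaluate the Mahler measure of $(1+x)(1+y)+z$. For every odd $N$, we find all relations in the weight $2$ complex, which proves a dimension formula he observed numerically. We then show that the degree $2$ cohomology of the weight $3$ complex is an extension of the cohomology of congruence subgroups of $\GL_3(\Z)$ by a space of modular symbols. The proof combines finite Fourier analysis with Voronoi's reduction theory.
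\end{abstract}

\maketitle

\section{Introduction}

The Mahler measure $m(P)$ of a polynomial $P(x_1,\ldots,x_n)$ is the mean value of $\log|P|$ on the unit torus. Deninger \cite{Den97} showed how to read it as a regulator, so that Beilinson's conjectures predict relations with $L$-values. In three variables, Lal\'\i n \cite{Lal15} and Trieu \cite{Tri23} expressed the Mahler measure of suitable exact polynomials through a cocycle $\sum_i\{f_i\}_2\otimes g_i$ in Goncharov's weight $3$ complex of a curve \cite{Gon95}. To obtain an identity, one must compare this cocycle with one whose regulator is known.

Brunault \cite{Bru23} carried out such a comparison to prove the formula
\begin{equation*}
m((1+x)(1+y)+z)=-2L'(E,-1),\qquad E=X_1(15),
\end{equation*}
conjectured by Boyd and Rodriguez Villegas. He worked in the complexes
\begin{align*}
\CC_N(2)&:\quad \langle U_2\rangle\longrightarrow\Lambda^2U,\\
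\CC_N(3)&:\quad \langle U_2\rangle_3\longrightarrow\langle U_2\rangle\otimes U\longrightarrow\Lambda^3U,
\end{align*}
which begin in degree $1$. Here $U$ is spanned by the Siegel units on $Y_1(N)$, and $U_2$ is the set of cross-ratios of division values of the Weierstrass function. The spaces $\langle U_2\rangle$ and $\langle U_2\rangle_3$ are spanned by the dilogarithms and the trilogarithms of these cross-ratios; see Section~\ref{sec units}. A computer calculation in $\CC_{15}(3)$ identified Lal\'\i n's class with a multiple of one of the classes $\xi(x,y)$ constructed in \cite{Bru20}, whose regulator had been found by Brunault and Zudilin \cite{BZ23}.

The reach of this method was left open in \cite[Section 3]{Bru23}. The calculation uses the space $R_2$ of antisymmetry and $5$-term relations, and it was not known whether other relations exist. Nor was it known whether $\langle U_2\rangle_3$ supplies enough coboundaries, or whether every cocycle reduces to the $\xi(x,y)$. Experiments pointed to the following formula.

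\begin{conjecture}[Brunault {\cite[Section 3]{Bru23}}]\label{conj dim}
For a prime level $p\geq5$, the space $\Q[U_2]/R_2$ has dimension $(p-1)(p-5)/12$.
\end{conjecture}

Throughout, $N\geq5$ is odd and $A=\Z/N\Z$. Let $\Theta$ be the $\Q$-vector space generated by symbols $t(x,y)$ with $x,y\in A$, subject to
\begin{equation}\label{eq Theta}
t(x,y)=-t(y,x)=t(-x,-y)=t(y,-x-y).
\end{equation}
Writing $g_x\in U$ for the Siegel units, we define $\delta:\Theta\to\Lambda^2U$ by
\begin{equation}\label{eq delta}
\delta\,t(x,y)=g_x\wedge g_y+g_y\wedge g_{x+y}+g_{x+y}\wedge g_x.
\end{equation}
This is the differential of Goncharov's Euler complex \cite{Gon08}.

\begin{thm}\label{thm 2}
There are isomorphisms $\Q[U_2]/R_2\cong\langle U_2\rangle\cong\Theta$ compatible with the maps to $\Lambda^2U$. In particular, $R_2$ contains all the relations between the $\{u\}_2$ with $u\in U_2$, and Conjecture~\ref{conj dim} holds.
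\end{thm}

Under this isomorphism, the cocycles denoted by $\tilde\xi_1(x,y)$ in \cite{Bru20,Bru23} become
\begin{equation*}
\xi(x,y)=t(x,y)\otimes(g_x-g_y).
\end{equation*}
Let $\Gamma_1(3;M)$ be the group of matrices in $\GL_3(\Z)$ whose last row is $(0,0,1)$ modulo $M$. A superscript $\pm$ will denote an eigenspace for complex conjugation. Our main result is the following.

\begin{thm}\label{thm main}
For every odd $N\geq5$, there is an exact sequence
\begin{multline*}
0\longrightarrow\bigoplus_{M\mid N}H_1(X_1(M),\{\mathrm{cusps}\},\Q)^-\longrightarrow H^2(\CC_N(3))\\
\longrightarrow\bigoplus_{M\mid N}H^2(\Gamma_1(3;M),\Q)\longrightarrow0,
\end{multline*}
in which the first map sends the Manin symbol $[x,y]$ to the class of $\xi(x,y)$.
\end{thm}

So the classes $\xi(x,y)$ satisfy the Manin relations and no others, and the obstruction to reducing a cocycle to these classes is a cohomology class for $\GL_3$. At prime level we can be more precise.

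\begin{cor}\label{cor prime}
Let $p\geq5$ be prime, let $\mathsf g=(p-5)(p-7)/24$ be the genus of $X_1(p)$, and put $\mathsf h=\dim H^2(\Gamma_1(3;p),\Q)$.
\begin{enumerate}
\item The coboundaries $\{u\}_2\otimes u$ with $u\in U_2$ span a space of dimension $(p-5)(p^2-1)/48$.
\item Both $H^2(\CC_p(3))$ and $H^3(\CC_p(3))$ have dimension $\mathsf g+\mathsf h$.
\item The classes $\xi(x,y)$ generate $H^2(\CC_p(3))$ if and only if $\mathsf h=0$.
\item If $\mathsf h>0$, which is the case for $p=53$, the Goncharov regulator is not injective on $H^2(\CC_p(3))$.
\end{enumerate}
\end{cor}

Since the regulator on $K_4^{(3)}(Y_1(p))$ is expected to be injective, part (4) indicates that $\langle U_2\rangle_3$ is too small in general.

The closest earlier work is due to Goncharov. He related multiple logarithms at roots of unity to the Voronoi complexes of $\GL_2$ and $\GL_3$ \cite{Gon98,Gon01}. He then explained the case of $\GL_2$ by deforming the double logarithms over the modular curve, and asked what should happen in higher rank \cite[Section 1.5]{Gon08}. Section~\ref{sec voronoi} is his rank $3$ argument, written out for our coefficients. Our contribution in weight $3$ is the comparison with cross-ratios in Section~\ref{sec cob}. It shows that the cobrackets of his triple logarithms, with Siegel units in place of cyclotomic units, come from $\langle U_2\rangle_3$ up to an explicit modular symbol. The surjectivity onto $\Theta$ in Theorem~\ref{thm 2}, and the idea of averaging over torsion points, are in \cite[Section 3]{Bru20}. For Manin relations in $K_2$, see also \cite{SV24}. The full weight $3$ complex of a field is studied in \cite{KRS26}.

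These results concern the modular complexes only. They fall short of determining $K_4$ of a modular curve, and they do not prove any of the conjectural Mahler measure identities tabulated in \cite{Bru23}.

We fix notation in Section~\ref{sec units} and prove Theorem~\ref{thm 2} in Section~\ref{sec 2}. Sections~\ref{sec voronoi} and~\ref{sec cob} deal with the cocycles and the coboundaries in weight $3$. The proofs are completed in Section~\ref{sec final}.

\section{The cross-ratio units}\label{sec units}

Let $F$ be the function field of $Y_1(N)$ over $\Q$. We write $F^\times\otimes\Q$ additively. For $a\in A$, $a\neq0$, let $g_a\in F^\times\otimes\Q$ be the Siegel unit $g_{0,a}$, and put $g_0=0$. We have $g_{-a}=g_a$, and the units $g_1,\ldots,g_{(N-1)/2}$ are linearly independent \cite{Str23}. Their span is $U$.

For $a\in A$, put $\wp_a=\wp(a/N;\Z\tau+\Z)$, with $\wp_0=\infty$. We call $a=(a_0,a_1,a_2,a_3)\in A^4$ \emph{regular} if $a_i\neq\pm a_j$ for $i\neq j$. The set $U_2\subset F^\times$ consists of the modular units
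\begin{equation*}
u(a)=\frac{(\wp_{a_2}-\wp_{a_0})(\wp_{a_3}-\wp_{a_1})}{(\wp_{a_2}-\wp_{a_1})(\wp_{a_3}-\wp_{a_0})}\qquad(a\textrm{ regular}).
\end{equation*}
Let $z_i\in\frac1N\Z$ be any lift of $a_i/N$. The classical factorisation of $\wp(z)-\wp(z')$ in terms of the $\sigma$-function gives
\begin{equation}\label{eq sigma}
u(a)=\frac{\sigma(z_2+z_0)\sigma(z_2-z_0)\sigma(z_3+z_1)\sigma(z_3-z_1)}{\sigma(z_2+z_1)\sigma(z_2-z_1)\sigma(z_3+z_0)\sigma(z_3-z_0)}.
\end{equation}
Put $E(b,c)=g_{b+c}+g_{b-c}$ and $E_{ij}=E(a_i,a_j)$. By \cite[Section 2]{Bru20}, we have in $U$
\begin{equation}\label{eq u}
u(a)=E_{02}+E_{13}-E_{12}-E_{03},\qquad 1-u(a)=E_{01}+E_{23}-E_{12}-E_{03}.
\end{equation}

The spaces $\langle U_2\rangle$ and $\langle U_2\rangle_3$ are the $\Q$-spans of the symbols $\{u\}_2$ and $\{u\}_3$, $u\in U_2$, in Goncharov's groups $B_2(F)$ and $B_3(F)$ with rational coefficients. The differentials are
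\begin{equation*}
\{u\}_2\mapsto(1-u)\wedge u,\qquad\{u\}_3\mapsto\{u\}_2\otimes u,\qquad\{u\}_2\otimes g\mapsto(1-u)\wedge u\wedge g.
\end{equation*}
The subspace $R_2\subset\Q[U_2]$ is generated by the relations stating that $[u(a)]$ is alternating in $a_0,\ldots,a_3$, and by the elements
\begin{equation}\label{eq five}
\sum_{i=0}^4(-1)^i[u(a_0,\ldots,\widehat{a_i},\ldots,a_4)]\qquad(a_i\neq\pm a_j\textrm{ for }i\neq j).
\end{equation}
All these relations hold in $B_2(F)$.

The units $u(a)$ have an additional symmetry, familiar from the addition formulas for theta functions. Since $N$ is odd, we can define an involution $\rho$ of $A^4$ by
\begin{equation*}
\rho(a)_i=a_i-\tfrac12(a_0+a_1+a_2+a_3).
\end{equation*}

\begin{lem}\label{lem rho}
The involution $\rho$ preserves regularity, and $u(\rho(a))=u(a)$ in $F^\times$.
\end{lem}

\begin{proof}
Adding $1$ to $z_0$ if necessary, we may assume that $\sum_jz_j\in\frac2N\Z$. Then $z'_i=z_i-\frac12\sum_jz_j$ lifts $\rho(a)_i/N$. Whenever $\{i,j,k,l\}=\{0,1,2,3\}$, we have $z'_i-z'_j=z_i-z_j$ and $z'_i+z'_j=-(z_k+z_l)$. This gives the first claim. The second follows from \eqref{eq sigma}, because $\sigma$ is odd.
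\end{proof}

For a map $f$ from $A^r$ to a $\Q$-vector space $W$, we put
\begin{equation*}
\hat f(x)=\sum_{a\in A^r}e^{2\pi i(a\cdot x)/N}f(a)\in W_\C\qquad(x\in A^r),
\end{equation*}
where $W_\C=W\otimes\C$. We will use the following facts.
\begin{itemize}
\item The values of $f$ and of $\hat f$ span the same subspace of $W_\C$.
\item If $f$ does not depend on $a_i$, then $\hat f(x)=0$ unless $x_i=0$.
\item If $f$ is invariant under simultaneous translation of the $a_i$, then $\hat f(x)=0$ unless $\sum_ix_i=0$.
\item The Fourier transform commutes with permutations, with sign changes and with $\rho$, since these maps preserve the dot product.
\end{itemize}

\section{The weight $2$ complex}\label{sec 2}

The relations \eqref{eq Theta} give $t(x,0)=t(0,-x)=t(0,x)=-t(x,0)$. It follows that
\begin{equation}\label{eq zero}
t(x,y)=0\qquad\textrm{if }x=0,\ y=0\textrm{ or }x=\pm y.
\end{equation}

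\begin{lem}\label{lem inj}
The map $\delta:\Theta\to\Lambda^2U$ is injective.
\end{lem}

\begin{proof}
The substitutions in \eqref{eq Theta} generate a group of order $12$. Averaging over it, we may write any element of $\Theta$ as $\sum_{x,y}c(x,y)t(x,y)$, where the function $c:A^2\to\Q$ satisfies \eqref{eq Theta}, hence also \eqref{eq zero}. The image of this element is $3\sum_{x,y}c(x,y)\,g_x\wedge g_y$.

Suppose that the image is zero. The independence of the Siegel units gives $c(x,-y)=-c(x,y)$ when $x,y\neq0$ and $x\neq\pm y$. In the remaining cases both sides vanish. Together with \eqref{eq Theta}, this shows that $c$ is invariant up to sign under $\GL_2(\Z)$. By Euclid's algorithm, every orbit in $A^2$ contains a pair $(d,0)$. Therefore $c=0$.
\end{proof}

It will be convenient to label a triangle by its vertices rather than its sides. We put
\begin{equation*}
\theta(a,b,c)=t(b-a,c-b),\qquad S(a,b,c)=\sum_{\varepsilon,\varepsilon'=\pm1}\theta(a,\varepsilon b,\varepsilon'c).
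\end{equation*}
The function $\theta$ is alternating, and invariant under simultaneous translation or negation of its arguments. Hence $S$ is alternating, and even in each variable. Moreover, the elements
\begin{equation}\label{eq s}
s(x,y)=\hat\theta(x,y,-x-y)
\end{equation}
span $\Theta_\C$ and satisfy \eqref{eq Theta} and \eqref{eq zero}.

Summing \eqref{eq delta} over the signs, we get
\begin{equation*}
\delta S(a_0,a_1,a_2)=E_{01}\wedge E_{12}+E_{12}\wedge E_{02}+E_{02}\wedge E_{01}.
\end{equation*}
Now put $P_1=E_{01}+E_{23}$, $P_2=E_{02}+E_{13}$ and $P_3=E_{03}+E_{12}$. By \eqref{eq u}, the element $(1-u(a))\wedge u(a)$ equals $P_1\wedge P_2+P_2\wedge P_3+P_3\wedge P_1$. Each of the twelve terms $E_{ij}\wedge E_{jk}$ in this sum misses exactly one index. Grouping the terms by the missing index, we obtain
\begin{equation}\label{eq dS}
(1-u(a))\wedge u(a)=\delta\Bigl(\sum_{i=0}^3(-1)^iS(a_0,\ldots,\widehat{a_i},\ldots,a_3)\Bigr).
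\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm 2}]
Put $V=\Q[U_2]/R_2$. Define $D:A^4\to V$ by $D(a)=[u(a)]$ if $a$ is regular, and $D(a)=0$ otherwise. By \eqref{eq dS} and Lemma~\ref{lem inj}, there is a unique map $\langle U_2\rangle\to\Theta$ compatible with the differentials. Let $\varphi$ be its composite with the surjection $V\to\langle U_2\rangle$. Then
\begin{equation}\label{eq phi}
\varphi(D(a))=\sum_{i=0}^3(-1)^iS(a_0,\ldots,\widehat{a_i},\ldots,a_3).
\end{equation}
This also holds when $a$ is not regular, because the right-hand side is alternating and even in each variable. It suffices to show that $\varphi$ is bijective.

Let $x,y,z\in A$ be non-zero, with $x+y+z=0$. The Fourier transform of \eqref{eq phi} gives
\begin{equation*}
\varphi(\hat D(x,y,z,0))=-N\hat S(x,y,z)=-N\sum_{\varepsilon,\varepsilon'}\hat\theta(x,\varepsilon y,\varepsilon'z)=-Ns(x,y).
\end{equation*}
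The last equality holds because the other three sums $x+\varepsilon y+\varepsilon'z$ are $-2y$, $-2z$ and $2x$, none of which is zero. Thus $\varphi$ is surjective.

We next show that $\dim V\leq\dim\Theta$. The function $D$ is alternating, even in each variable, and $\rho$-invariant by Lemma~\ref{lem rho}. The same is then true of $\hat D$. Moreover, $D$ satisfies the relation \eqref{eq five} for all $(a_0,\ldots,a_4)\in A^5$, since the alternating sum vanishes by symmetry when some $a_i=\pm a_j$. Averaging this relation over $a_4$ expresses $D$ as a sum of four functions, each independent of one variable. So $\hat D(x)=0$ unless $x$ has a zero coordinate.

Suppose that $\hat D(x)\neq0$. After a permutation we may assume $x_3=0$. The point $\rho(x)$ must have a zero coordinate as well, which means that $x_0\pm x_1\pm x_2=0$ for some choice of signs. It follows that $V_\C$ is spanned by the elements $\hat D(x_0,x_1,-x_0-x_1,0)$. These satisfy \eqref{eq Theta}, so that $\dim V\leq\dim\Theta$ and $\varphi$ is bijective.

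Finally, let $N=p$ be prime. The space $\Theta$ is generated by the triples $(x,y,z)$ with sum zero, taken alternating and up to negation. A triple with a zero entry or a repeated entry vanishes. There remain $(p-1)(p-2)-3(p-1)=(p-1)(p-5)$ triples, on which $\mathcal S_3\times\{\pm1\}$ acts freely. This proves Conjecture~\ref{conj dim}.
\end{proof}

From now on, we identify $\langle U_2\rangle$ with $\Theta$.

\section{The Voronoi complex}\label{sec voronoi}

Indices are now taken modulo $4$. We view $a\in A^4$ as a quadrilateral with vertices $a_i$ and sides $b_i=a_{i+1}-a_i$. Define $C(a)\in\Theta\otimes U$ by
\begin{equation}\label{eq C}
\begin{split}
C(a)&=\sum_i\theta(a_i,a_{i+1},a_{i+2})\otimes(g_{a_{i+3}-a_{i+2}}-g_{a_i-a_{i+3}})\\
&=\sum_j\bigl(t(b_{j+2},b_{j+3})-t(b_{j+1},b_{j+2})\bigr)\otimes g_{b_j}.
\end{split}
\end{equation}
This is the weight $3$ cobracket in Goncharov's dihedral Lie coalgebra \cite{Gon98}. We also write it as $C\langle b_0,b_1,b_2,b_3\rangle$. Using \eqref{eq Theta} and \eqref{eq zero}, we find the special values
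\begin{equation}\label{eq special}
\begin{split}
C\langle x,-x-y,y,0\rangle&=\xi(x,y),\\
C\langle x,-x,y,-y\rangle&=-2\xi(x,-y),\\
C\langle x,y,-x,-y\rangle&=2\xi(x,y)+2\xi(x,-y).
\end{split}
\end{equation}
Let $Z\subset\Theta\otimes U$ be the span of the $C(a)$, and let $Z'$ be the kernel of $\Theta\otimes U\to\Lambda^3U$. Four objects can be arranged on a circle in three ways, up to rotation and reversal. We call these arrangements the three \emph{circular orders}.

\begin{pro}[after Goncharov \cite{Gon98}]\label{pro voronoi}
We have $Z\subset Z'$ and
\begin{equation*}
Z'/Z\cong\bigoplus_{M\mid N}H^2(\Gamma_1(3;M),\Q).
\end{equation*}
The linear relations between the elements $C\langle b\rangle$, where $b\in A^4$ and $\sum_ib_i=0$, are generated by the following ones.
\begin{itemize}
\item[(R0)] The element $C\langle b\rangle$ is invariant under rotation, reversal and negation of $b$.
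\item[(R1)] The sum of $C$ over the three circular orders of four given sides is zero.
\item[(R2)] The sum of $C$ over the three circular orders of four given vertices is zero.
\end{itemize}
\end{pro}

\begin{proof}
Let $G=\GL_3(\Z)$, and let $X$ be the $5$-dimensional space of positive definite ternary forms up to scaling. We recall Voronoi's decomposition of $X$. Its cells are simplices, whose vertices are the rank one forms attached to primitive vectors $\pm v\in\Z^3$. The top cells form a single orbit, and the vertices of such a cell are the six differences $e_i-e_j$ of an affine basis $e_0,\ldots,e_3$ of $\Z^3$. A face meets $X$ exactly when its vectors have rank $3$, that is, when they form a connected graph on the four points $e_i$.

Let $V_k$ be the $\Q$-span of the oriented $k$-cells meeting $X$, the other faces being discarded in the boundary map $\partial$. The stabilisers of these cells are finite, and $G$ preserves the orientation of $X$. For a finite-dimensional $\Q[G]$-module $W$, Poincar\'e duality therefore gives
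\begin{equation}\label{eq duality}
H_k(V_\bullet\otimes_GW)\cong H^{5-k}(G,W);
\end{equation}
see \cite[Section 3]{EGS13}. We take $W=\Q[\Hom(\Z^3,A)]$. The $G$-orbits on $\Hom(\Z^3,A)$ are classified by the order $M$ of the image, so Shapiro's lemma gives
\begin{equation*}
H^i(G,W)=\bigoplus_{M\mid N}H^i(\Gamma_1(3;M),\Q).
\end{equation*}
This group vanishes for $i=1$, because subgroups of finite index in $G$ have finite abelianisation \cite{Kaz67}.

Listing the connected graphs on four vertices, we find the following orbits of cells below the top dimension. Here $v_1,v_2,v_3$ is a basis of $\Z^3$ and $v_0=-v_1-v_2-v_3$.
\begin{itemize}
\item In dimension $2$, the cells $[v_1,v_2,v_3]$.
\item In dimension $3$, the cells $[v_1,v_2,v_1+v_2,v_3]$, which span a submodule $V_3'$, and the cells $[v_0,v_1,v_2,v_3]$, which span a submodule $V_3''$.
\item In dimension $4$, the cells $[v_0,v_1,v_2,v_3,v_0+v_1]$.
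\end{itemize}
Each $4$-cell has exactly one face in $V_3''$. Conversely, $[v_0,v_1,v_2,v_3]$ is a face of exactly three $4$-cells, obtained by adjoining $v_0+v_1$, $v_0+v_2$ or $v_0+v_3$. So the component $V_4\to V_3''$ of $\partial$ is surjective, and its kernel $K$ is spanned by the chains
\begin{equation*}
c(v)=[v_0,v_1,v_2,v_3,v_0+v_1]-[v_0,v_1,v_2,v_3,v_1+v_2].
\end{equation*}
The chain $c(v)$ is invariant under rotation, reversal and negation of $v$. The three chains attached to a given cell of $V_3''$ add up to zero and span a plane. Hence $K$ is induced from the $2$-dimensional irreducible representation of $\mathcal S_4$, extended trivially to the stabiliser $\mathcal S_4\times\{\pm1\}$ of that cell. Consequently $K\otimes_GW$ is presented by symbols $c(b)$, with $b\in A^4$ and $\sum_ib_i=0$, and by the relations (R0) and (R1).

The modules $V_4/K\cong V_3''$ are projective over $\Q[G]$. In \eqref{eq duality} we may thus replace $V_\bullet$ by the subcomplex
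\begin{equation}\label{eq sub}
V_5\longrightarrow K\longrightarrow V_3'\longrightarrow V_2.
\end{equation}
Put $\widetilde U=\Q[A/\pm1]=U\oplus\Q\tilde g_0$, and write $\tilde g_x=g_x$ for $x\neq0$. The stabiliser of a $2$-cell is the group of signed permutations, and that of a cell in $V_3'$ is $(\mathcal S_3\times\{\pm1\})\times\{\pm1\}$. This gives identifications
\begin{align*}
V_2\otimes_GW&=\Lambda^3\widetilde U,&[x,y,z]&=\tilde g_x\wedge\tilde g_y\wedge\tilde g_z,\\
V_3'\otimes_GW&=\Theta\otimes\widetilde U,&[x,y,x+y,z]&=t(x,y)\otimes\tilde g_z.
\end{align*}
The boundary map becomes $t\otimes\tilde g\mapsto\delta t\wedge\tilde g$. It is injective on the summand $\Theta\otimes\tilde g_0$ by Lemma~\ref{lem inj}, so its kernel is $Z'$.

Next, the component of $\partial[b_0,b_1,b_2,b_3,b_0+b_1]$ in $\Theta\otimes\widetilde U$ is
\begin{equation*}
t(b_0,b_1)\otimes(\tilde g_{b_2}-\tilde g_{b_3})+t(b_2,b_3)\otimes(\tilde g_{b_0}-\tilde g_{b_1}).
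\end{equation*}
The second term of $c(b)$ is obtained from the first by rotating $b$. Hence $\partial c(b)$ is given by \eqref{eq C} with $\tilde g$ in place of $g$. If $b_j=0$, then $t(b_{j+2},b_{j+3})=t(b_{j+1},b_{j+2})$, so $\tilde g_0$ does not occur. Thus $\partial c(b)=C\langle b\rangle$, and the first assertion follows from \eqref{eq duality} with $k=3$.

It remains to compute the boundary of a top cell. Its six faces fall into three pairs, the two faces in a pair omitting opposite edges of the tetrahedron $e_0e_1e_2e_3$. Since the boundary lies in $K$, each pair contributes $\pm c(v)$, where $v$ is the list of sides for one circular order of the $e_i$. The group $\mathcal S_4$ acts on the six edges by even permutations, and it permutes the three circular orders transitively. So the three signs agree, and the image of $V_5\otimes_GW$ is spanned by the relations (R2). As $H^1(G,W)=0$, this image is the whole kernel of $K\otimes_GW\to Z$.
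\end{proof}

\section{The coboundaries}\label{sec cob}

Let $Q\subset\Theta\otimes U$ be the span of the elements $\{u\}_2\otimes u$ with $u\in U_2$, so that $H^2(\CC_N(3))=Z'/Q$. In this section we show that $Q\subset Z$, and we compute $Z/Q$.

For $a\in A^4$, define
\begin{equation*}
T(a)=\Bigl(\sum_i(-1)^iS(a_i,a_{i+1},a_{i+2})\Bigr)\otimes(E_{01}-E_{12}+E_{23}-E_{30}).
\end{equation*}
By \eqref{eq u} and \eqref{eq phi}, we have $T(a)=\{w\}_2\otimes w$ with $w=u(a_0,a_2,a_1,a_3)$ when $a$ is regular, and $T(a)=0$ otherwise. So the $T(a)$ span $Q$. We also put
\begin{equation*}
C^*(a)=\sum_{\varepsilon\in\{\pm1\}^4/\pm1}C(\varepsilon_0a_0,\varepsilon_1a_1,\varepsilon_2a_2,\varepsilon_3a_3).
\end{equation*}

\begin{lem}\label{lem T}
For every $a\in A^4$, we have
\begin{equation}\label{eq T}
T(a)=C^*(a)-\frac12\sum_iC^*(a_i,a_{i+1},a_{i+2},a_{i+1}).
\end{equation}
In particular, $Q\subset Z$.
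\end{lem}

\begin{proof}
In the $i$-th term of the first line of \eqref{eq C}, sum first over $\varepsilon_{i+3}$ and then over the other signs. This gives
\begin{equation*}
C^*(a)=\sum_iS(a_i,a_{i+1},a_{i+2})\otimes(E_{i+2,i+3}-E_{i+3,i}).
\end{equation*}
Since $S$ is alternating, we deduce that
\begin{equation*}
C^*(a_i,a_{i+1},a_{i+2},a_{i+1})=-2S(a_i,a_{i+1},a_{i+2})\otimes(E_{i,i+1}-E_{i+1,i+2}).
\end{equation*}
The lemma follows, because $E_{i,i+1}-E_{i+1,i+2}+E_{i+2,i+3}-E_{i+3,i}$ equals $(-1)^i(E_{01}-E_{12}+E_{23}-E_{30})$.
\end{proof}

Let $\M$ be the $\Q$-vector space generated by symbols $[x,y]$ with $x,y\in A$, subject to
\begin{equation}\label{eq Manin}
\begin{gathered}
{}[x,y]=[y,x]=-[x,-y],\\
[x,y]+[y,z]+[z,x]=0\qquad(x+y+z=0).
\end{gathered}
\end{equation}
These relations imply $[-x,-y]=[x,y]$ and $[x,0]=0$. Taking $z=0$ then gives $[x,x]=0$.

\begin{lem}\label{lem Lambda}
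There is a linear map $\lambda:Z\to\M$ such that
\begin{equation}\label{eq Lambda}
\lambda(C\langle b\rangle)=\frac23\bigl([b_0,b_2]+[b_1,b_3]\bigr)-\frac13\sum_i[b_i,b_{i+1}].
\end{equation}
It sends $\xi(x,y)$ to $[x,y]$, and it vanishes on $Q$.
\end{lem}

\begin{proof}
We check the relations of Proposition~\ref{pro voronoi}. The relation (R0) is clear. For (R1), two given sides are opposite in one circular order and adjacent in the other two, so their total coefficient is $\frac23-\frac13-\frac13=0$.

For (R2), consider the tetrahedron with vertices $a_0,\ldots,a_3$. Each of the twelve corners of its faces occurs in exactly one circular order, and the three corners of a face cancel by the $3$-term relation. A pair of opposite edges occurs in two circular orders, with opposite relative orientations. These two terms cancel because $[x,-y]=-[x,y]$. Thus $\lambda$ is well defined.

With $z=-x-y$, the first line of \eqref{eq special} gives
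\begin{equation*}
\lambda(\xi(x,y))=\tfrac23[x,y]-\tfrac13\bigl([x,z]+[z,y]\bigr)=[x,y].
\end{equation*}

We now apply $\lambda$ to $C^*(a)$. The terms coming from opposite sides sum to zero, as one sees by changing the signs of both ends of one of the two sides. Hence
\begin{equation*}
\lambda(C^*(a))=-\frac23\sum_iJ(a_i,a_{i+1},a_{i+2}),\qquad J(x,y,z)=\sum_{\varepsilon,\varepsilon'=\pm1}[y-\varepsilon x,\varepsilon'z-y].
\end{equation*}
We have $J(x,y,z)=J(z,y,x)$. Substituting into \eqref{eq T}, the terms $J(a_i,a_{i+1},a_{i+2})$ cancel and we are left with
\begin{equation*}
\lambda(T(a))=\frac13\sum_i\bigl(J(a_i,a_{i+1},a_i)+J(a_{i+1},a_i,a_{i+1})\bigr).
\end{equation*}
But $J(x,y,x)=-2[y-x,y+x]$ changes sign when $x$ and $y$ are exchanged. Therefore $\lambda(T(a))=0$.
\end{proof}

\begin{pro}\label{pro ZQ}
The map $\lambda$ induces an isomorphism $Z/Q\cong\M$.
\end{pro}

\begin{proof}
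The induced map is surjective by Lemma~\ref{lem Lambda}, so it suffices to prove that $\dim Z/Q\leq\dim\M$. The space $Z_\C$ is spanned by the $\hat C(x)$ with $\sum_ix_i=0$. We compute these coefficients.

Let $h_y=\hat g(y)\in U_\C$, an even function of $y\in A$, and recall the elements $s(x,y)$ from \eqref{eq s}. For $\sum_ix_i=0$, the Fourier coefficient of $\theta(a_0,a_1,a_2)\otimes(g_{a_3-a_2}-g_{a_0-a_3})$ at $x$ is
\begin{equation*}
\bigl(\hat\theta(x_0,x_1,x_2+x_3)-\hat\theta(x_0+x_3,x_1,x_2)\bigr)\otimes h_{x_3}=\bigl(s(x_0,x_1)-s(x_1,x_2)\bigr)\otimes h_{x_3}.
\end{equation*}
Summing over the rotations, we get
\begin{equation*}
\hat C(x)=-\sum_j\bigl(s(x_{j+2},x_{j+3})-s(x_{j+1},x_{j+2})\bigr)\otimes h_{x_j}.
\end{equation*}
Up to sign, this is the second line of \eqref{eq C} with $(s,h)$ in place of $(t,g)$. The identities \eqref{eq special} used only the relations \eqref{eq Theta} and the evenness of $g$. So, putting $\eta(y,z)=s(y,z)\otimes(h_y-h_z)$, we have
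\begin{equation}\label{eq special hat}
\begin{split}
\hat C(y,-y-z,z,0)&=-\eta(y,z),\\
\hat C(y,-y,z,-z)&=2\eta(y,-z),\\
\hat C(y,z,-y,-z)&=-2\eta(y,z)-2\eta(y,-z).
\end{split}
\end{equation}

Assume now that $\sum_ix_i=0$ and that no $x_i$ is zero. Each term of the sum over $i$ in \eqref{eq T} is independent of one variable, so
\begin{equation}\label{eq T hat}
\hat T(x)=\sum_{\varepsilon\in\{\pm1\}^4/\pm1}\hat C(\varepsilon x)\in Q_\C.
\end{equation}
Since $N$ is odd, a non-trivial $\varepsilon$ can contribute only if it changes the signs of two coordinates whose sum is zero. If $x$ has no such pair of coordinates, we conclude that $\hat C(x)\in Q_\C$. Every other $x$ with sum zero is a rotation of one of the three types in \eqref{eq special hat}. Hence $(Z/Q)_\C$ is spanned by the classes of the $\eta(y,z)$.

From its definition, $\eta$ is symmetric, satisfies the $3$-term relation, and is invariant under $(y,z)\mapsto(-y,-z)$. If $y,z\neq0$ and $y\neq\pm z$, then \eqref{eq T hat} gives
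\begin{equation*}
\hat T(y,-y,z,-z)=\hat C(y,-y,z,-z)+\hat C(y,-y,-z,z)=2\eta(y,-z)+2\eta(y,z).
\end{equation*}
Thus $\eta(y,-z)\equiv-\eta(y,z)$ modulo $Q_\C$. For the remaining pairs $(y,z)$, both sides vanish by \eqref{eq zero}. The classes of the $\eta(y,z)$ therefore satisfy all the relations \eqref{eq Manin}, and $(Z/Q)_\C$ is a quotient of $\M_\C$.
\end{proof}

In particular, for all $b\in A^4$ with sum zero, we have the congruence
\begin{equation*}
3C\langle b\rangle\equiv2\xi(b_0,b_2)+2\xi(b_1,b_3)-\sum_i\xi(b_i,b_{i+1})\pmod Q.
\end{equation*}
So $C\langle b\rangle$ is a coboundary in $\CC_N(3)$ exactly when the modular symbol \eqref{eq Lambda} vanishes.

\section{Final computation}\label{sec final}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The inclusions $Q\subset Z\subset Z'$ give an exact sequence
\begin{equation*}
0\longrightarrow Z/Q\longrightarrow H^2(\CC_N(3))\longrightarrow Z'/Z\longrightarrow0.
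\end{equation*}
The last term is computed in Proposition~\ref{pro voronoi}. By Proposition~\ref{pro ZQ} and Lemma~\ref{lem Lambda}, the first term is $\M$, with $[x,y]$ corresponding to $\xi(x,y)$.

The relations \eqref{eq Manin} preserve the order $M$ of $(x,y)$ in $A^2$, so $\M$ is a direct sum indexed by the divisors of $N$. By Manin's theorem \cite{Man72}, the space $H_1(X_1(M),\{\mathrm{cusps}\},\Q)$ is generated by the pairs of order $M$, subject to $[x,y]+[y,-x]=0$ and to the $3$-term relations. Complex conjugation acts by $[x,y]\mapsto[-x,y]$. Requiring it to act by $-1$ gives precisely \eqref{eq Manin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor prime}]
Complex conjugation fixes every cusp of $X_1(p)$, so that $\dim\M=\mathsf g$. The divisor $M=1$ contributes nothing to $Z'/Z$: for the trivial module $W$, the degree $3$ term of \eqref{eq sub} has zero coinvariants, since $t(0,0)=0$. Hence $\dim H^2(\CC_p(3))=\mathsf g+\mathsf h$, and (3) follows.

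To compute $\dim Z$, we use the exact sequence obtained in Section~\ref{sec voronoi},
\begin{equation*}
0\longrightarrow H^0(G,W)\longrightarrow V_5\otimes_GW\longrightarrow K\otimes_GW\longrightarrow Z\longrightarrow0,
\end{equation*}
where $\dim H^0(G,W)=2$. The modules $V_5$ and $K$ are each induced from a copy of $\mathcal S_4\times\{\pm1\}$, in which $\mathcal S_4$ acts on $\Q^3$ by the standard representation. The inducing character is trivial for $V_5$, and is the irreducible character $\chi$ of degree $2$ for $K$. For $\pi\in\mathcal S_4$, let $n(\pi)$ be the number of fixed points of $\pi$ on $\Hom(\Z^3,A)$, plus that of $-\pi$. As $p\geq5$, these numbers can be read from the eigenvalues of $\pi$:
\begin{equation*}
\begin{array}{c|ccccc}
\pi&1&(12)&(12)(34)&(123)&(1234)\\
\hline
\textrm{class size}&1&6&3&8&6\\
n(\pi)&p^3+1&p^2+p&p^2+p&p+1&p+1\\
\chi(\pi)&2&0&2&-1&0
\end{array}
\end{equation*}
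Averaging over the group of order $48$, we find
\begin{equation*}
\dim V_5\otimes_GW=\frac{(p+1)(p+3)(p+5)}{48},\qquad\dim K\otimes_GW=\frac{(p+3)(p^2-1)}{24}.
\end{equation*}
It follows that
\begin{equation*}
\dim Z=\frac{(p-3)(p^2-25)}{48},\qquad\dim Q=\dim Z-\mathsf g=\frac{(p-5)(p^2-1)}{48},
\end{equation*}
which proves (1). (We have counted directly because, as noted in \cite{Hor26}, the cohomology formulas of \cite{Gon01} concern the subgroup $\Gamma_1(3;p)\cap\SL_3(\Z)$.)

By Theorem~\ref{thm 2},
\begin{equation*}
\dim(\Theta\otimes U)-\dim\Lambda^3U=\frac{(p-1)^2(p-5)}{24}-\frac{(p-1)(p-3)(p-5)}{48}=\dim Q.
\end{equation*}
So $H^2(\CC_p(3))$ and $H^3(\CC_p(3))$ have the same dimension, which completes the proof of (2).

The Goncharov regulator maps $H^2(\CC_p(3))$ to $H^1(Y_1(p)(\C),\R)^+$. Complex conjugation reverses the loop around each cusp, so this space has dimension $\mathsf g$. We regard the regulator, as usual, as a linear map on $H^2(\CC_p(3))\otimes\R$; its kernel then has dimension at least $\mathsf h$.

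Finally, Ash, Grayson and Green \cite{AGG84} found non-zero cuspidal cohomology in degree $3$ for the subgroup $\Gamma_0(53)$ of $\SL_3(\Z)$. By Poincar\'e duality, there is also cuspidal cohomology in degree $2$. Up to an automorphism of $\GL_3(\Z)$, the group $\Gamma_1(3;53)$ has finite index in $\{\pm1\}\times\Gamma_0(53)$. Restriction to a subgroup of finite index is injective on rational cohomology, so $\mathsf h>0$ for $p=53$.
\end{proof}

\end{document}
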